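\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Heff}{\mathcal H_{\rm eff}}
\newcommand{\Dv}{\mathbf D}
\newcommand{\Hv}{\mathbf H}
\newcommand{\Ev}{\mathbf E}
\newcommand{\Bv}{\mathbf B}
\newcommand{\Sv}{\mathbf S}
\newcommand{\Fv}{\mathbf F}
\newcommand{\nv}{\mathbf n}
\newcommand{\ev}{\mathbf e}
\newcommand{\Mvac}{\mathcal M_{\rm vac}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newtheorem{result}{Result}

\title{Breakdown of the Initial-Value Problem in Nonlinear Electrodynamics with Spontaneous Lorentz Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lorentz-breaking vacua of Pleba\'nski nonlinear electrodynamics are minima of an effective Hamiltonian, and the magnetic constitutive map is known to lose rank at them. Earlier work left open whether nearby solutions can be continued once they meet the degenerate surface, for instance as shock waves. We show that generically they cannot. For an arbitrary potential \(V(P,Q)\), consider a magnetic or dyonic vacuum whose only zero modes of the energy Hessian are rotations. A generic perturbation of amplitude \(\eps\) then has a lifespan of order at most \(\eps\), even among weak solutions, provided they create no energy and remain in the energy well of the vacuum. We obtain the leading coefficient and show that it is attained. There are also smooth, compactly supported, arbitrarily small perturbations with no such solution for any positive time. In an open parameter range of a rational model proposed as stable, these statements hold with no restriction on the amplitude of the solution. Under a mild condition on \(V\), every remaining Lorentz-breaking minimum is either nonlinearly unstable or a limit of backgrounds with ill-posed linearization.
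\end{abstract}

\section{Introduction}

Lorentz symmetry is spontaneously broken when the ground state of an invariant theory carries a nonzero tensor field~\cite{KS}. Nonlinear electrodynamics (NLED) offers a gauge-invariant version of this idea, with the field strength as order parameter~\cite{AU,EP1}. Candidate vacua are found by minimizing the energy density. To serve as a background for physics, however, a vacuum must also allow its small perturbations to evolve.

In the first-order formulation of Pleba\'nski~\cite{Pleb}, a theory is specified by a potential \(V(P,Q)\), where
\begin{equation}
P=\tfrac12(\Hv^2-\Dv^2),\qquad Q=-\Hv\cdot\Dv .
\end{equation}
Escobar and Potting~\cite{EP1} derived the effective Hamiltonian
\begin{equation}
\Heff=-\Hv^2V_P-QV_Q+V
\label{eq:Heff}
\end{equation}
and classified its stationary points. Pl\'acido-Flores et al.~\cite{PF} constructed three single-invariant families in which \(\Heff\) is bounded below and has a magnetic local minimum. Such minima lie where the matrix of second-class constraints degenerates~\cite{EP1,EL22}. Escobar and Linares~\cite{EL26} explained this by the identity
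\begin{equation}
\frac{\partial\Heff}{\partial H_i}=J_{ij}H_j,\qquad
J_{ij}=\left.\frac{\partial B_i}{\partial H_j}\right|_{\Dv},
\label{eq:JH}
\end{equation}
which forces an eigenvalue \(\lambda_\parallel\) of \(J\) to vanish at the vacuum. They argued that this rank loss need not by itself be an inconsistency, and they left open the initial-value problem and the two-invariant vacua.

The available dynamical results concern mainly the single-invariant sector. The extraordinary mode on a magnetic background obeys \(\omega^2=k_\parallel^2-V_Pk_\perp^2/\lambda_\parallel\). Its speed diverges on one side of the vacuum and is imaginary on the other, and it ceases to propagate at the vacuum itself~\cite{EP2,Casimir,BH}. This conflicts with the known causality conditions~\cite{SPL,RT}, but it leaves room for a consistent evolution on the hyperbolic side and on the degenerate surface. The closest nonlinear study is Ref.~\cite{EP2}. It derives an evolution equation for \(\lambda_\parallel^2\), observes that this quantity can be driven to zero, and proposes that the degenerate region then spreads like a shock wave. Whether such a continuation exists was not established.

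We settle this question for general \(V(P,Q)\). Write \(X=(\Dv,\Hv)\), and let \(X_0\) be a vacuum at which the Hessian of \(\Heff\) vanishes only along rotations. Let \(T_\eps\) be the longest time for which the data \(X_0+\eps Y(x)\) have a weak solution that creates no energy and stays in the energy well of \(X_0\). Shocks are allowed, and neither symmetry nor uniqueness is assumed. We prove that
\begin{equation}
\limsup_{\eps\to0^+}\frac{T_\eps}{\eps}\le\tau_*,\qquad
\tau_*=\inf_{\{x:\,\sigma(x)>0\}}\frac{\ell(Y(x))^2}{2\nu\,\sigma(x)} .
\label{eq:main}
\end{equation}
Here \(\nu\) is the curvature of \(\Heff\) along \(\Hv_0\). To first order, \(\eps\sigma\) is the initial divergence of the Poynting vector and \(\eps\ell/|\Hv_0|\) is the initial value of \(\lambda_\parallel\). For analytic potentials and periodic analytic profiles with \(\ell\neq0\), the limit exists and equals \(\tau_*\). Thus a weaker perturbation survives for a shorter time. By rescaling, we also find arbitrarily small data with no solution at all.

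The tools are classical: averaged conservation laws as in Sideris's blow-up argument~\cite{Sideris}, an energy--Casimir functional~\cite{HMRW}, and the localized energy estimate of Dafermos~\cite{Dafermos}. Energy minima at a singular Legendre map are familiar from classical time crystals~\cite{SW}, and arrival at a degenerate surface is familiar from degenerate mechanical systems~\cite{STZ}. What is new here is the nonexistence of weak continuations and the sharp lifespan.

Section~\ref{sec:general} isolates the mechanism for a general system with conserved energy and momentum. Sections~\ref{sec:pleb} and \ref{sec:branches} apply it to the vacuum branches of \(V(P,Q)\). Section~\ref{sec:L} constructs a positive density, which Section~\ref{sec:life} uses to prove Eq.~\eqref{eq:main}. Section~\ref{sec:none} exhibits data without solutions, Section~\ref{sec:models} treats explicit models, and Section~\ref{sec:concl} concludes. The appendices contain the existence proof and a plane-wave calculation.

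\section{Energy minima and local conservation laws}
\label{sec:general}

We begin with an argument that does not refer to electrodynamics. Let the energy density \(\varrho\), the energy flux \(\Sv\) and the stress \(\Pi_{ij}\) be smooth functions of finitely many local variables \(X\). In a relativistic theory the energy flux is also the momentum density, so
\begin{equation}
\partial_t\varrho+\nabla\cdot\Sv=0,\qquad
\partial_tS_i+\partial_j\Pi_{ij}=0 .
\label{eq:cons}
\end{equation}
Let \(X_0\) be a local minimum of \(\varrho\), and subtract a constant so that \(\varrho(X_0)=0\). On an open set \(\Omega\subset\mathbb R^3\), consider initial data
\begin{equation}
X(0,x)=X_0+\eps Y(x)+O(\eps^2),\qquad \eps\to0^+,
\label{eq:data}
\end{equation}
with \(Y\) smooth and the remainder uniform on compact sets. Define
\begin{equation}
\sigma=\nabla\cdot\big[\dd\Sv_{X_0}(Y)\big].
\label{eq:sigma}
\end{equation}
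Where \(\sigma>0\), the stored energy is at most of order \(\eps^2\), but it leaves at a rate of order \(\eps\).

To make this precise, suppose that \(\sigma>0\) somewhere. Choose \(0\le\varphi\in C_c^\infty(\Omega)\) with \(\int\varphi\sigma>0\); integrals without a measure are over space. If Eqs.~\eqref{eq:cons} hold in the sense of distributions with the given initial values, then for almost every \(t\)
\begin{equation}
\int\varphi\varrho(t)=\int\varphi\varrho(0)+t\int\nabla\varphi\cdot\Sv(0)
+\int_0^t\!\dd s\,(t-s)\int\partial_i\partial_j\varphi\,\big[\Pi_{ij}(s)-\Pi_{ij}(X_0)\big].
\end{equation}
For small \(\eps\), the first two terms are bounded above by \(c_1\eps^2\) and \(-c_2\eps t\), with fixed \(c_1,c_2>0\). Choose a neighborhood \(\mathcal U\) of \(X_0\) on which \(\varrho\ge0\), and so small that the last spatial integral is at most \(c_2^2/(4c_1)\) for every field with values in \(\mathcal U\). A solution with values in \(\mathcal U\) then obeys
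\begin{equation}
0\le c_1\eps^2-c_2\eps t+\frac{c_2^2}{8c_1}t^2 .
\end{equation}
At \(t=2c_1\eps/c_2\) the right side equals \(-c_1\eps^2/2\). We have proved the following.

\begin{result}\label{res:general}
If \(\sigma>0\) somewhere, there are a neighborhood \(\mathcal U\) of \(X_0\) and a constant \(C\), both independent of \(\eps\), such that for small \(\eps\) no solution of Eqs.~\eqref{eq:cons} with data \eqref{eq:data} exists and takes values in \(\mathcal U\) on \([0,C\eps]\times\Omega\).
\end{result}

No condition on the Hessian of \(\varrho\) was needed. The result still allows the solution to make a large excursion, or to form shocks that violate Eqs.~\eqref{eq:cons}. We address both possibilities in Sections~\ref{sec:L} and \ref{sec:life}.

\section{Pleba\'nski electrodynamics as a system of conservation laws}
\label{sec:pleb}

Let \(V\) be smooth on an open subset of the \((P,Q)\) plane, and put \(a=-V_P\). The constitutive relations are
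\begin{equation}
\Ev=\frac{\partial V}{\partial\Dv}=a\Dv-V_Q\Hv,\qquad
\Bv=-\frac{\partial V}{\partial\Hv}=V_Q\Dv+a\Hv,
\label{eq:const}
\end{equation}
and the source-free evolution equations are
\begin{equation}
\partial_t\Dv=\nabla\times\Hv,\qquad \partial_t\Bv=-\nabla\times\Ev .
\label{eq:maxwell}
\end{equation}
They preserve the Gauss laws \(\nabla\cdot\Dv=\nabla\cdot\Bv=0\), which all our explicit data satisfy exactly. The unknown is \(X=(\Dv,\Hv)\). In particular, Eqs.~\eqref{eq:maxwell} make sense on the degenerate surface, since they do not involve \(J^{-1}\).

Because \(\Heff=\Hv\cdot\Bv+V\), we have
\begin{equation}
\dd\Heff=\Ev\cdot\dd\Dv+\Hv\cdot\dd\Bv ,
\label{eq:dH}
\end{equation}
which contains Eq.~\eqref{eq:JH}. Relations \eqref{eq:const} give three forms of the Poynting vector,
\begin{equation}
\Sv=\Ev\times\Hv=\Dv\times\Bv=a\,\Dv\times\Hv .
\label{eq:S}
\end{equation}
For \(C^1\) solutions, Eqs.~\eqref{eq:maxwell} and \eqref{eq:dH} imply \(\partial_t\Heff=-\nabla\cdot(\Ev\times\Hv)\). Differentiating \(\Dv\times\Bv\), and using the Gauss laws and \(\Bv\cdot\dd\Hv+\Dv\cdot\dd\Ev=\dd(\Ev\cdot\Dv-V)\), gives momentum conservation with
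\begin{equation}
\Pi_{ij}=(\Ev\cdot\Dv-V)\delta_{ij}-a(D_iD_j+H_iH_j).
\end{equation}
Thus Eqs.~\eqref{eq:cons} hold with \(\varrho=\Heff-\Heff(X_0)\).

Shocks require a larger class of solutions. A \emph{weak solution} on \([0,T)\times\Omega\) is a measurable field \(X\) for which \(\Dv,\Hv,\Ev,\Bv,\Sv,\varrho\) are locally integrable and Eqs.~\eqref{eq:maxwell} hold in distributions, with the prescribed initial values of \(\Dv\) and \(\Bv\). We call it \emph{admissible} if it creates no energy:
\begin{equation}
\int_0^T\!\dd t\int\big(\varrho\,\partial_t\psi+\Sv\cdot\nabla\psi\big)+\int\varrho(0)\psi(0)\ge0
\label{eq:adm}
\end{equation}
for all \(0\le\psi\in C_c^\infty([0,T)\times\Omega)\). This is the inequality \(\partial_t\varrho+\nabla\cdot\Sv\le0\). It is imposed only in the frame in which \(X_0\) minimizes the energy, and momentum conservation is not required.

\section{Vacuum branches in the two-invariant theory}
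\label{sec:branches}

By a \emph{vacuum} we mean a local minimum \(X_0\neq0\) of \(\Heff\); a subscript \(0\) denotes evaluation there. The stationary points were classified in Ref.~\cite{EP1}, and we derive here the facts about minima that we need. Put
\begin{equation}
u=\tfrac12(\Dv^2+\Hv^2),\qquad \bar u=\sqrt{P^2+Q^2},\qquad
u^2-\bar u^2=|\Dv\times\Hv|^2 .
\end{equation}
Then Eq.~\eqref{eq:Heff} becomes
\begin{equation}
\Heff=a(P,Q)\,u+W(P,Q),\qquad W=V-PV_P-QV_Q .
\label{eq:au}
\end{equation}
For aligned states \((D\nv,H\nv)\), with \(\nv=\ev_3\), write
\begin{equation}
v(D,H)=V\big(\tfrac12(H^2-D^2),-DH\big),\qquad e(D,H)=v-Hv_H .
\end{equation}
The function \(e\) is the restriction of \(\Heff\) to these states.

\subsection{Magnetic and mixed branches with \(V_P\neq0\)}
\label{sec:regular}

Suppose \(a_0\neq0\). Where \(\Dv\times\Hv\neq0\), the differentials of \(u,P,Q\) are independent, so Eq.~\eqref{eq:au} has no stationary point with \(a\neq0\). Hence \(X_0\) is aligned. If \(\Hv_0=0\), Eq.~\eqref{eq:dH} would give \(\partial\Heff/\partial\Dv=a_0\Dv_0\neq0\). After a rotation, therefore,
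\begin{equation}
\Dv_0=D_0\nv,\qquad \Hv_0=H_0\nv,\qquad H_0>0 .
\end{equation}
A small transverse boost increases \(u\) at fixed \(P,Q\), so \(a_0>0\). Transverse variations do not change \(P,Q\) to first order. Together with Eq.~\eqref{eq:JH}, this gives \(J_0=\mathrm{diag}(a_0,a_0,0)\).

For \(Y=(\delta\Dv,\delta\Hv)\), Eq.~\eqref{eq:S} yields
\begin{equation}
\dd\Sv_{X_0}(Y)=a_0(H_0\,\delta\Dv-D_0\,\delta\Hv)\times\nv,\qquad
\sigma=a_0\,\nv\cdot\nabla\times(H_0\,\delta\Dv-D_0\,\delta\Hv).
\label{eq:sigma2}
\end{equation}
For periodic or compactly supported \(Y\), the integral of \(\sigma\) vanishes. Thus \(\sigma\) is positive somewhere unless it vanishes identically, and this is the sense in which our perturbations are generic. A simple example is
\begin{equation}
\Dv(0,x)=\Dv_0+\eps\sin(kx_1)\,\ev_2,\qquad \Hv(0,x)=(H_0+\eps)\nv,\qquad k>0 .
\label{eq:wave}
\end{equation}
These fields depend only on \(x_1\) and have \(D_1=B_1=0\), so both Gauss laws hold. Here \(\sigma=a_0H_0k\cos kx_1\), and Result~\ref{res:general} applies.

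We also need the Hessian. Since \(P+iQ=\frac12(H-iD)^2\), each state near \(X_0\) has the same invariants as a unique nearby aligned state. The labels \((D,H)\) of that state are smooth and agree with \((D_3,H_3)\) to first order. By Eq.~\eqref{eq:au},
\(\Heff=e(D,H)+a|\Dv\times\Hv|^2/(u+\bar u)\). The quadratic part of \(\varrho\) is therefore
\begin{equation}
q(Y)=\tfrac12\big(e_{DD}\,\delta D_3^2+2e_{DH}\,\delta D_3\,\delta H_3+e_{HH}\,\delta H_3^2\big)
+\frac{a_0\,|H_0\,\delta\Dv_\perp-D_0\,\delta\Hv_\perp|^2}{D_0^2+H_0^2}.
\label{eq:q}
\end{equation}
We call \(X_0\) a \emph{Morse vacuum} if \(a_0>0\) and the Hessian of \(e\) is positive definite. This says that \(q\) vanishes only on the tangent plane of the sphere \(\Mvac=SO(3)X_0\), and it is the strongest second-order stability condition compatible with rotations. For such a vacuum we define
\begin{equation}
\nu=e_{HH}>0,\qquad \ell(Y)=e_{DH}\,\delta D_3+e_{HH}\,\delta H_3 .
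\label{eq:ell}
\end{equation}
Let \(\lambda_\parallel\) be the simple eigenvalue of \(J\) that vanishes at \(X_0\). Differentiating Eq.~\eqref{eq:JH} and contracting with \(\nv\) gives
\begin{equation}
H_0\,\lambda_\parallel(X_0+\eps Y)=\eps\,\ell(Y)+O(\eps^2).
\label{eq:lambda}
\end{equation}

Morse vacua with \(D_0\neq0\) do occur for two-invariant potentials. The function \(v=(D-D_0)^2-H^2+2H_0H\ln(H/H_0)-cH\), with \(c>0\), defines \(V\) locally. It has \(a_0>0\) and \(e=(D-D_0)^2+(H-H_0)^2-H_0^2\).

\subsection{Electric branch}

In this subsection and the next we assume:
\begin{itemize}
\item[(M)] \(V_P\) vanishes neither at the origin of the \((P,Q)\) plane nor identically on a segment of a ray from the origin.
\end{itemize}
This holds whenever \(V\) is real-analytic on a domain star-shaped about the origin and has a Maxwell weak-field limit.

Suppose that a vacuum has \(\Hv_0=0\), and put \(w(P)=V(P,0)-V(P_0,0)\). Nearby states with \(\Hv\perp\Dv\) and \(\Hv^2=h\) give \(w-hw'\ge0\) for \(0\le h\le\delta\) and \(|P-P_0|\le\delta\), with some \(\delta>0\). Thus \(w\ge0\) and \(w'\le w/\delta\). Since \(w(P_0)=0\), Gr\"onwall's inequality forces \(w=0\) on \([P_0,P_0+\delta]\), contrary to (M). The electric obstruction of Refs.~\cite{PF,EL26} therefore extends to two invariants, with no assumption on second derivatives.

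\subsection{Branches with \(V_P=0\)}

If \(a_0=0\), Eq.~\eqref{eq:au} shows that the whole Lorentz orbit of \(X_0\) has the same energy. Boosts then generate no energy flux, and a different argument is needed. Appendix~\ref{app:modes} shows that there are constant states \(sX_0\), with \(s\) arbitrarily close to \(1\), whose linearized equations have plane waves growing at a rate proportional to the wave number. Collecting the three cases gives the following.

\begin{result}\label{res:branches}
Let \(V(P,Q)\) satisfy {\rm(M)}. No vacuum is purely electric. A vacuum with \(V_P\neq0\) is aligned and is nonlinearly unstable in the sense of Result~\ref{res:general}. A vacuum with \(V_P=0\) is a limit of constant states whose linearized initial-value problem is ill posed in the sense of Hadamard.
\end{result}

\section{A positive density from energy and flux conservation}
\label{sec:L}

From now on \(X_0\) is a Morse vacuum. We call a set \(K\) of states an \emph{energy well} if it contains a neighborhood of \(\Mvac\) and, for each \(\delta>0\), there is a constant \(C_\delta>0\) with
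\begin{equation}
1+|\Dv|+|\Hv|+|\Ev|+|\Bv|+|\Sv|\le C_\delta\,\varrho
\qquad\text{for } X\in K,\ \ \mathrm{dist}(X,\Mvac)\ge\delta .
\label{eq:well}
\end{equation}
Any compact neighborhood of \(\Mvac\) on which \(\varrho>0\) away from \(\Mvac\) is a well. Hence every Morse vacuum has one, and it includes states on both sides of the degenerate surface. Section~\ref{sec:models} gives a model in which all of \(\mathbb R^6\) is a well.

The energy alone does not control the orientation of the fields. To control it, we use the conserved fluxes. Define
\begin{equation}
N=\Ev_0\cdot(\Dv-\Dv_0)+\Hv_0\cdot(\Bv-\Bv_0),\qquad
\Fv=\Ev_0\times(\Hv-\Hv_0)+(\Ev-\Ev_0)\times\Hv_0 .
\end{equation}
Every weak solution satisfies
\begin{equation}
\partial_tN+\nabla\cdot\Fv=0,
\label{eq:N}
\end{equation}
since this is a constant linear combination of Eqs.~\eqref{eq:maxwell}. By Eqs.~\eqref{eq:dH} and \eqref{eq:S},
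\begin{equation}
\dd N_{X_0}=(\dd\Heff)_{X_0}=0,\qquad \dd\Fv_{X_0}=\dd\Sv_{X_0}.
\label{eq:dN}
\end{equation}
The first relation is the dynamical form of the rank loss: a conserved density has no linear term.

At a point \(\bar X=(D_0\mathbf m,H_0\mathbf m)\) of \(\Mvac\), with \(|\mathbf m|=1\), Eq.~\eqref{eq:const} gives
\begin{equation}
N(\bar X)=-a_0(D_0^2+H_0^2)(1-\mathbf m\cdot\nv)=-\tfrac12a_0|\bar X-X_0|^2 .
\end{equation}
Let \(X\) lie in a thin closed tube around \(\Mvac\), and let \(\bar X\) be the nearest point of \(\Mvac\). Put \(d=|X-\bar X|\) and \(r=|\bar X-X_0|\). The Morse condition gives \(\varrho\ge cd^2\) with \(c>0\). By Eq.~\eqref{eq:dN}, \(|\dd N|\le C(r+d)\) on the segment from \(\bar X\) to \(X\), so
\begin{equation}
N(X)\le-\tfrac12a_0r^2+C(r+d)d\le-\tfrac14a_0r^2+C'd^2 .
\end{equation}
Fix a sufficiently small \(\mu>0\) and set
\begin{equation}
L=\varrho-\mu N .
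\end{equation}
In the tube, \(L\ge(c-\mu C')d^2+\frac14\mu a_0r^2\ge c'|X-X_0|^2\). In the rest of \(K\), Eq.~\eqref{eq:well} gives \(|N|\le C\varrho\), and hence \(L\ge\varrho/2\).

Let \(f\) be any component of \(\Dv,\Hv,\Ev,\Bv\) or \(\Sv\). Taylor's theorem in the tube and Eq.~\eqref{eq:well} outside it now give, throughout \(K\),
\begin{align}
f-f_0&=\dd f_{X_0}(X-X_0)+O(L),\label{eq:f1}\\
|f-f_0|&\le C(\sqrt L+L),\label{eq:f2}\\
|f-f_0|&\le C_\delta L\qquad\text{if } |X-X_0|\ge\delta.\label{eq:f3}
\end{align}
For admissible solutions,
\begin{equation}
\partial_tL+\nabla\cdot(\Sv-\mu\Fv)\le0,\qquad |\Sv-\mu\Fv|\le C_1(\sqrt L+L).
\label{eq:Lineq}
\end{equation}

We can localize this inequality, although the propagation speed near \(X_0\) is unbounded. Take a closed ball of radius \(3R\) about a point \(x_*\) inside \(\Omega\). Let \(\chi=\chi_0(|x-x_*|+C_1t)\), where \(\chi_0\) is smooth and nonincreasing, equal to \(1\) below \(2R\) and to \(0\) above \(3R\). For \(t\le R/C_1\), test Eq.~\eqref{eq:Lineq} with \(\chi^2\). Since \(\partial_t\chi=-C_1|\nabla\chi|\), the part of the flux proportional to \(L\) is absorbed. The quantity \(y(t)=\int\chi^2L\) therefore satisfies, for almost every \(t\),
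\begin{equation}
y(t)\le y(0)+2C_1\int_0^t\!\dd s\int\chi|\nabla\chi|\sqrt L
\le y(0)+C\int_0^t\!\sqrt{y(s)}\,\dd s .
\end{equation}
It follows that \(\sqrt{y(t)}\le\sqrt{y(0)}+Ct/2\). The data \eqref{eq:data} have \(y(0)=O(\eps^2)\). Thus, for every fixed \(\tau\) and small \(\eps\), each admissible solution with values in \(K\) obeys
\begin{equation}
\int_{|x-x_*|<R}L(t)\le C\eps^2\qquad\text{for almost every } t\le\eps\tau
\label{eq:apriori}
\end{equation}
in its interval of existence. The constant does not depend on \(\eps\) or on the solution.

\section{Lifespan of small perturbations}
\label{sec:life}

Fix a well \(K\). Let \(T_\eps\) be the supremum of the times \(T\) for which the data \eqref{eq:data} have an admissible solution on \([0,T)\times\Omega\) with values in \(K\), and set \(T_\eps=0\) if there is none. Suppose that \(T_\eps>\eps\tau\) along a sequence \(\eps\to0\), for some \(\tau>0\). Take a smooth \(\varphi\ge0\) with compact support in \(|x-x_*|<R\). We bound \(\int\varphi\varrho(t)\) from above and from below, for almost every \(t\le\eps\tau\).

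\subsection{Energy that must leave}

Write \(U=(\Dv,\Bv)\) and \(\Lambda=\dd U_{X_0}\). By Eqs.~\eqref{eq:f2} and \eqref{eq:apriori}, the fields \(\Ev-\Ev_0\) and \(\Hv-\Hv_0\) are \(O(\eps)\) in \(L^1\) on the ball. Integrating Eqs.~\eqref{eq:maxwell} over a time \(O(\eps)\) therefore gives
\begin{equation}
\int\zeta\cdot\big(U(t)-U_0\big)=\eps\int\zeta\cdot\Lambda Y+O(\eps^2)
\label{eq:frozen}
\end{equation}
for each fixed smooth \(\zeta\) with compact support in the ball.

Now use the form \(\Sv=\Dv\times\Bv\). Its differential is \(\dd\Sv_{X_0}=M\Lambda\), where
\(M(\delta\Dv,\delta\Bv)=\Dv_0\times\delta\Bv+\delta\Dv\times\Bv_0\). Equation~\eqref{eq:f1} gives \(\Sv=M(U-U_0)+O(L)\), and so Eq.~\eqref{eq:frozen} implies
\begin{equation}
\int\nabla\varphi\cdot\Sv(t)=-\eps\int\varphi\sigma+O(\eps^2).
\end{equation}
The averaged energy flux thus keeps its initial value to leading order. The energy inequality \eqref{eq:adm} yields
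\begin{equation}
\int\varphi\varrho(t)\le\eps^2\int\varphi\,q(Y)-\eps t\int\varphi\sigma+O(\eps^3).
\label{eq:upper}
\end{equation}

\subsection{Energy that must remain}

The kernel of \(\Lambda\) is spanned by \(Z_0=(0,\nv)\). Let \(q(\cdot,\cdot)\) be the symmetric bilinear form associated with \(q\), so that \(2q(Z_0,\cdot)=\ell\) and \(2q(Z_0)=\nu\). Put \(Y_*=Y-\ell(Y)Z_0/\nu\). Then
\begin{equation}
q(Y_*,Z_0)=0,\qquad q(Y_*,Y)=q(Y_*)=q(Y)-\frac{\ell(Y)^2}{2\nu}.
\label{eq:square}
\end{equation}
The functional \(q(Y_*,\cdot)\) annihilates \(\ker\Lambda\). Hence there is a smooth \(\xi(x)\) with \(2q(Y_*,Z)=\xi\cdot\Lambda Z\) for all \(Z\). Since \(q\ge0\), expanding \(q(Z-\eps Y_*)\) gives
\begin{equation}
q(Z)\ge\eps\,\xi\cdot\Lambda Z-\eps^2q(Y_*).
\end{equation}

Take \(Z=X-X_0\) and a small \(\delta>0\). If \(|Z|\le\delta\), then \(\varrho\ge q(Z)-C\delta L\) and \(\Lambda Z=U-U_0+O(L)\). If \(|Z|>\delta\), we use \(\varrho\ge0\) and Eq.~\eqref{eq:f3}. In both cases
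\begin{equation}
\varrho\ge\eps\,\xi\cdot(U-U_0)-\eps^2q(Y_*)-(C\delta+C_\delta\eps)L ,
\end{equation}
with \(C\) independent of \(\delta\). Multiply by \(\varphi\) and integrate. Equation~\eqref{eq:frozen} with \(\zeta=\varphi\xi\), together with Eqs.~\eqref{eq:apriori} and \eqref{eq:square}, gives
\begin{equation}
\int\varphi\varrho(t)\ge\eps^2\int\varphi\,q(Y_*)-C\delta\eps^2-C_\delta\eps^3 .
\label{eq:lower}
\end{equation}
Only the energy \(\eps^2\ell^2/(2\nu)\), stored along the null direction of \(J_0\), is available to feed the flux.

\subsection{The critical time}

Compare Eqs.~\eqref{eq:upper} and \eqref{eq:lower} and divide by \(\eps^2\). Let \(t\to\eps\tau\), then \(\eps\to0\), and finally \(\delta\to0\). We obtain
\begin{equation}
\tau\int\varphi\sigma\le\int\varphi\,\frac{\ell(Y)^2}{2\nu}.
\end{equation}
Since \(x_*\) and \(\varphi\) are arbitrary, \(\tau\sigma\le\ell(Y)^2/(2\nu)\) throughout \(\Omega\). This is the inequality \(\tau\le\tau_*\).

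Conversely, suppose that \(V\) is real-analytic near \((P_0,Q_0)\) and that the data are exactly \(X_0+\eps Y\), with \(Y\) periodic and real-analytic on \(\mathbb R^3\) and \(\ell(Y)\) nowhere zero. For each \(\tau_1<\tau_*\) and small \(\eps\), Appendix~\ref{app:exist} constructs a classical solution on \([0,\eps\tau_1]\). It stays within \(O(\eps)\) of \(X_0\) and satisfies
\begin{equation}
H_0^2\lambda_\parallel^2(t,x)=\eps^2\ell(Y(x))^2-2\nu\,\eps t\,\sigma(x)+O(\eps^{5/2}).
\label{eq:approach}
\end{equation}
For single-invariant potentials, this is the small-amplitude form of the evolution equation found in Ref.~\cite{EP2}. The two bounds together give our main result.

\begin{result}\label{res:life}
Let \(X_0\) be a Morse vacuum of a smooth potential \(V(P,Q)\), and let \(K\) be any energy well. For the data \eqref{eq:data},
\[
\limsup_{\eps\to0^+}\frac{T_\eps}{\eps}\le\tau_*=\inf_{\sigma>0}\frac{\ell(Y)^2}{2\nu\sigma},
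\]
with \(\sigma\), \(\ell\) and \(\nu\) given by Eqs.~\eqref{eq:sigma2} and \eqref{eq:ell}. Under the additional assumptions of the preceding paragraph, \(T_\eps/\eps\to\tau_*\).
\end{result}

To leading order, then, the solution ends when Eq.~\eqref{eq:approach} first reaches zero, and allowing shocks gains no time. For analytic \(V\), the wave \eqref{eq:wave} has \(\ell=\nu\) and
\begin{equation}
T_\eps=\frac{\nu\,\eps}{2a_0H_0k}\,\big(1+o(1)\big).
\label{eq:Twave}
\end{equation}
For a single-invariant magnetic vacuum, both \(J\) and \(\partial\Ev/\partial\Dv|_{\Hv}\) are positive definite on these data when \(\eps\) is small. The energy is then locally a strictly convex function of \((\Dv,\Bv)\), and the system is symmetric hyperbolic~\cite{FL}. Restricting the initial data to the hyperbolic side therefore does not prevent the breakdown.

\subsection{Solutions that create energy}

Dropping the admissibility condition does not restore a small-amplitude theory. Consider periodic data \eqref{eq:data} with \(\sigma\not\equiv0\), and any periodic weak solution on \([0,T)\), \(T\le1\), with values in \(K\). Integrating over a period cell, put \(\Theta=\eps^2+\operatorname{ess\,sup}_t\int\varrho\), and suppose \(\Theta\le1\).

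Since \(\int N=O(\eps^2)\) is conserved, \(\int L\le C\Theta\). The error in Eq.~\eqref{eq:frozen} becomes \(O(\eps^2+t\sqrt\Theta)\). Equations~\eqref{eq:dN} and \eqref{eq:f1} give \(N=O(L)\) and \(\Fv=M(U-U_0)+O(L)\). Testing Eq.~\eqref{eq:N} with a function \(\varphi\) for which \(\int\varphi\sigma>0\) now yields
\begin{equation}
\eps T\le C\big(\Theta+T^2\sqrt\Theta\big).
\end{equation}
For \(T=\eps^{1/3}\) this requires \(\Theta\ge c\,\eps^{4/3}\). To survive even this short time, a weak solution must multiply its initial excitation energy by a factor of order at least \(\eps^{-2/3}\).

\section{Initial data without any evolution}
\label{sec:none}

Suppose that smooth initial data satisfy, at some point \(x_*\),
\begin{equation}
X(0,x_*)=X_0,\qquad \nabla\cdot\Sv(0,x_*)>0,
\label{eq:bad}
\end{equation}
and that they have an admissible solution with values in \(K\) near \(x_*\) for a time \(T>0\). Equations~\eqref{eq:maxwell} and \eqref{eq:adm} are scale invariant, so \(X(\eps t,x_*+\eps x)\) is an admissible solution on the unit ball for a time \(T/\eps\). Its data have the form \eqref{eq:data}, with \(Y=x_j\partial_jX(0,x_*)\) and constant \(\sigma=\nabla\cdot\Sv(0,x_*)>0\). This contradicts Result~\ref{res:life}.

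The electric wave \(\Dv=\Dv_0+\eps\sin(kx_1)\ev_2\), \(\Hv=\Hv_0\), satisfies Eq.~\eqref{eq:bad} at \(x_1=0\). Localized examples need more care, because \(\nabla\cdot\Bv=0\) is a nonlinear condition on \(X\).

Consider the states \(\Dv=(0,D_2,D_0)\), \(\Hv=(0,H_2,H_0)\). On them \(B_3=b(P,Q)\), where \(b=D_0V_Q-H_0V_P\). Differentiating Eq.~\eqref{eq:Heff} at \(X_0\) gives \(0=a_0\,\dd u+H_0\,\dd b\). Since \(\dd u\neq0\), we have \((b_P,b_Q)\neq0\) at the vacuum. Therefore
\begin{equation}
B_3-B_0=\tfrac12b_P(H_2^2-D_2^2)-b_QD_2H_2+O\big((D_2^2+H_2^2)^2\big)
\end{equation}
has a nondegenerate saddle at \(D_2=H_2=0\). By the Morse lemma, its zero set consists of two smooth transverse curves. At least one can be parametrized as \((D_2(s),H_2(s))\), passing through the origin at \(s=0\), with \(H_0D_2'(0)-D_0H_2'(0)>0\).

In cylindrical coordinates \((r,\vartheta,x_3)\), choose a smooth \(g(r,x_3)\) with compact support away from the axis, such that \(g=0\) and \(\partial_rg>0\) at some point \(x_*\). Set
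\begin{equation}
\Dv=D_0\nv+D_2(\eps g)\,\ev_\vartheta,\qquad
\Hv=H_0\nv+H_2(\eps g)\,\ev_\vartheta .
\end{equation}
Both \(\Dv\) and \(\Bv\) are sums of a constant field and an axisymmetric azimuthal field, so both are divergence free. Moreover \(\Sv=a(H_0D_2-D_0H_2)\ev_r\), and Eq.~\eqref{eq:bad} holds at \(x_*\) for every small \(\eps>0\).

\begin{result}\label{res:none}
At every Morse vacuum there are smooth, compactly supported perturbations, satisfying both Gauss laws and arbitrarily small in every \(C^m\) norm, that have no admissible weak solution with values in an energy well on any time interval \([0,T)\), \(T>0\).
\end{result}

\section{Explicit two-parameter models}
\label{sec:models}

For a single-invariant potential, the magnetic branch has \(\lambda_\parallel(P)=-(V_P+2PV_{PP})\). At a magnetic vacuum,
\begin{equation}
e_{DD}=2a_0,\qquad e_{DH}=0,\qquad \nu=2P_0\lambda_\parallel'(P_0).
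\end{equation}
The Morse condition is thus \(a_0>0\) and \(\lambda_\parallel'(P_0)>0\), which is exactly the stability criterion used in Refs.~\cite{PF,Casimir,BH}. Equation~\eqref{eq:Twave} becomes
\begin{equation}
kT_\eps=\Gamma\,\frac{\eps}{H_0}\,\big(1+o(1)\big),\qquad
\Gamma=\frac{P_0\lambda_\parallel'(P_0)}{a_0}.
\label{eq:Gamma}
\end{equation}
Table~\ref{tab:models} gives \(\Gamma\) for the three families of Ref.~\cite{PF}, with \(\lambda,\eta>0\). In each row the coupling has been eliminated through \(\lambda_\parallel(z_0)=0\). The rows cover the parameter regions listed in Ref.~\cite{EL26}, except for the rational endpoint \(\eta=9\lambda/8\). There \(a_0=0\), and the last case of Result~\ref{res:branches} applies.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{2.2}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
\(V(P)\) & \(z\) & \(\lambda_\parallel\) & Morse vacuum & \(\Gamma\)\\
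\hline
\(-P+\dfrac{\lambda P^3}{1+\eta P^2}\) & \(\eta P^2\) &
\(1-\dfrac{\lambda}{\eta}\dfrac{z(15+z^2)}{(1+z)^3}\) &
\(5-2\sqrt5<z_0<3\) &
\(\dfrac{3(10z_0-z_0^2-5)}{2(1+z_0)(3-z_0)}\)\\
\hline
\(-P-\dfrac{\lambda}{\eta}\ln(1+\eta P)\) & \(\eta P\) &
\(1+\dfrac{\lambda(1-z)}{(1+z)^2}\) & \(z_0>3\) &
\(\dfrac{z_0-3}{2(z_0+1)}\)\\
\hline
\(-P-\dfrac{\lambda}{\eta}(1-\mathrm e^{-\eta P})\) & \(\eta P\) &
\(1+\lambda(1-2z)\mathrm e^{-z}\) & \(z_0>\dfrac32\) &
\(z_0-\dfrac32\)\\
\hline
\end{tabular}
\caption{Lifespan coefficient in Eq.~\eqref{eq:Gamma} for the potentials of Ref.~\cite{PF}. The vacuum \(z_0\) is the larger positive zero of \(\lambda_\parallel\).}
\label{tab:models}
\end{table}

It remains to see how large the wells are. In these models \(a>0\) and \(V(0)=0\), so \(\Heff=a\Hv^2+V\ge0\) for \(P\le0\). For \(P>0\),
\begin{equation}
\Heff=e_m(P)+a\Dv^2,\qquad e_m=2Pa+V,\qquad e_m'=\lambda_\parallel .
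\end{equation}
In the tabulated ranges, \(\lambda_\parallel\) has exactly two positive zeros and is negative only between them. Hence \(\Mvac\) is the set of global minima whenever \(e_m(P_0)<0\).

For the logarithmic model this condition reads \(\ln(1+z_0)>z_0(3z_0+1)/(1+z_0)^2\). For the exponential model it reads \(\mathrm e^{z_0}>2z_0^2+z_0+1\). Both hold for large \(\lambda\), and then every compact neighborhood of \(\Mvac\) in the state space is a well.

In the rational model,
\begin{equation}
e_m(P_0)=P_0\,\frac{10-6z_0}{15+z_0^2},
\end{equation}
which is negative for \(z_0>5/3\). Since \(\eta/\lambda=z_0(15+z_0^2)/(1+z_0)^3\) decreases on the tabulated interval, the corresponding range is
\begin{equation}
\frac98<\frac\eta\lambda<\frac{25}{16}.
\label{eq:range}
\end{equation}
Furthermore,
\begin{equation}
a=1-\frac\lambda\eta\frac{z(3+z)}{(1+z)^2}\in\Big[1-\frac{9\lambda}{8\eta},\,1\Big],
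\qquad
W=-\frac{2\lambda P^3}{(1+\eta P^2)^2}.
\end{equation}
Since \(W\) is bounded, Eq.~\eqref{eq:au} gives \(\Heff\ge c|X|^2-C\). Also \(|\Ev|,|\Bv|\le|X|\) and \(|\Sv|\le|X|^2\). Condition~\eqref{eq:well} therefore holds with \(K=\mathbb R^6\).

In the range \eqref{eq:range}, Results~\ref{res:life} and \ref{res:none} thus apply to all admissible weak solutions, bounded or not. This range contains the benchmark \(\eta/\lambda=3/2\) of Ref.~\cite{BH}.

\section{Conclusions and outlook}
\label{sec:concl}

The rank loss identified in Ref.~\cite{EL26} obstructs the nonlinear evolution. At a vacuum with \(V_P\neq0\), a perturbation stores energy at second order and transports it at first order. Lorentz invariance identifies the energy flux with \(\Dv\times\Bv\), whose averages cannot adjust before the stored energy runs out. At a Morse vacuum this gives the lifespan \eqref{eq:main}, and it gives arbitrarily small data with no evolution at all.

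The argument uses the first-order field equations and never inverts the constitutive map. Its conclusion therefore cannot be avoided by a different constraint analysis on the degenerate surface. In particular, near a Morse vacuum the shock continuation suggested in Ref.~\cite{EP2} cannot extend the lifespan at leading order, unless it creates energy or leaves the well. In the rational models \eqref{eq:range}, the well is the whole state space.

The results have definite limits. They concern the classical, source-free theory in flat spacetime, and they give no lifespan bound for the special profiles with \(\sigma\equiv0\). For vacua with \(V_P=0\) we have proved only linear ill-posedness at nearby backgrounds, and the nonlinear problem remains open. Higher-derivative terms or additional fields may restore an evolution. Since \(T_\eps\to0\) with the amplitude, such corrections would be needed even for arbitrarily weak waves of fixed wavelength.

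\appendix

\section{Classical solutions up to the critical time}
\label{app:exist}

We use the following special case of the abstract Cauchy--Kovalevskaya theorem of Nirenberg and Nishida~\cite{Nishida}. Let \(G_j(s,x,y)\) be continuous, periodic in \(x\), holomorphic for \(|\mathrm{Im}\,x|<2r\) and \(|y|<2r\), and bounded there by \(C\). Then the problem
\[
\partial_sy=\partial_j\big[G_j(s,x,y)\big],\qquad y|_{s=0}=0,
\]
has a unique periodic solution for \(0\le s\le s_0\) that is \(C^1\) in \(s\), holomorphic for \(|\mathrm{Im}\,x|<r/2\), and bounded by \(r\). The time \(s_0>0\) depends only on \(r\) and \(C\).

Write \(X=X_0+\eps Z\) and \(t=\eps\tau\), and define
\begin{equation}
A=\eps^{-1}(\Dv-\Dv_0,B_1,B_2),\qquad w=\eps^{-2}N .
\end{equation}
For \(\eps>0\), these are invertible affine functions of \((\Dv,\Bv)\). By Eq.~\eqref{eq:dN}, they are also analytic in \((Z,\eps)\) at \(\eps=0\). There \(A=\tilde\Lambda Z\), with \(\tilde\Lambda\) linear and \(\ker\tilde\Lambda=\mathbb RZ_0\), and \(w\) is the quadratic part of \(N\).

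Since \(\partial N/\partial H_3=H_0J_{33}\), Eq.~\eqref{eq:lambda} shows that the Hessian of \(N\), contracted with \(Z_0\), is \(\ell\). Completing the square gives
\begin{equation}
w|_{\eps=0}=\frac{\ell(Z)^2}{2\nu}+q_1(\tilde\Lambda Z)
\label{eq:w}
\end{equation}
for some quadratic form \(q_1\). Thus, at \(\eps=0\), the map \(Z\mapsto(A,w)\) has an analytic inverse on each half-space \(\pm\ell(Z)>0\).

By Eqs.~\eqref{eq:sigma2} and \eqref{eq:dN}, \(\dd\Fv_{X_0}\) annihilates \(Z_0\). Hence \(\dd\Fv_{X_0}=\tilde M\tilde\Lambda\) for a constant matrix \(\tilde M\), and \(\sigma=\nabla\cdot(\tilde M\tilde\Lambda Y)\). Equations~\eqref{eq:maxwell} are equivalent to
\begin{equation}
\partial_\tau A=\eps\,\partial_jf_j(Z,\eps),\qquad
\partial_\tau w=-\nabla\cdot(\tilde MA)+\eps\,\partial_jg_j(Z,\eps),
\label{eq:scaled}
\end{equation}
with \(f_j\) and \(g_j\) analytic. At \(\eps=0\), the solution \(Z^{(0)}\) is determined by
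\begin{equation}
\tilde\Lambda Z^{(0)}=\tilde\Lambda Y,\qquad
\ell(Z^{(0)})^2=\ell(Y)^2-2\nu\tau\sigma ,
\label{eq:Z0}
\end{equation}
with the sign of \(\ell\) unchanged. For \(0\le\tau\le\tau_1<\tau_*\), the last expression is bounded away from zero. By compactness and the implicit function theorem, \(Z\) is a holomorphic function of \((A,w,\eps)\) on a fixed complex neighborhood of the values taken by this solution.

Now put
\begin{equation}
A=A|_{\tau=0}+\sqrt\eps\,A',\qquad w=w|_{\tau=0}-\tau\sigma+w',\qquad y=(A',w').
\end{equation}
Since \(A|_{\tau=0}=\tilde\Lambda Y+O(\eps)\), Eqs.~\eqref{eq:scaled} take the form
\begin{equation}
\partial_\tau y=\sqrt\eps\;\partial_j\big[G_j(\tau,x,y;\eps)\big],\qquad y|_{\tau=0}=0 .
\label{eq:y}
\end{equation}
The functions \(G_j\) satisfy the hypotheses above with \(r\) and \(C\) independent of \(\eps\). Extend them beyond \(\tau_1\) by their values at \(\tau_1\), and set \(s=\sqrt\eps\,\tau\). The theorem provides a solution for \(\tau\le s_0/\sqrt\eps\), which covers \([0,\tau_1]\) for small \(\eps\). It is real by uniqueness.

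Cauchy's estimate in Eq.~\eqref{eq:y} gives \(y=O(\sqrt\eps)\) for real \(x\) and \(\tau\le\tau_1\). Hence \(Z=Z^{(0)}+O(\sqrt\eps)\), and Eqs.~\eqref{eq:lambda} and \eqref{eq:Z0} give Eq.~\eqref{eq:approach}. The solution is \(C^1\), so it conserves energy and is admissible. It also stays in \(K\) for small \(\eps\). Therefore \(\liminf T_\eps/\eps\ge\tau_*\).

\section{Growing modes near a zero of \(V_P\)}
\label{app:modes}

Assume (M) and \(a_0=0\). Then \((P_0,Q_0)\neq0\), so \(X_0\) is Lorentz equivalent to an aligned state \((D\nv,H\nv)\). At the state \((sD\nv,sH\nv)\), put
\begin{equation}
\alpha=v_{DD},\qquad \beta=-v_{HH},\qquad \kappa=v_{DH}+V_Q .
\end{equation}
Equation~\eqref{eq:const} gives \(Dv_D-Hv_H=sa(D^2+H^2)\) at that state. Differentiating in \(s\),
\begin{equation}
(D^2+H^2)\frac{\dd(sa)}{\dd s}=D^2\alpha+H^2\beta .
\end{equation}
The function \((sa)^2\) vanishes at \(s=1\). By (M), it is positive at points \(s<1\) arbitrarily close to \(1\). Its derivative is therefore negative at points arbitrarily close to \(1\), and at each of these \(a\alpha<0\) or \(a\beta<0\).

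We now find a growing mode at such a point. The dispersion relation is a special case of the known Fresnel equation~\cite{OR,Abalos}, but we derive it in variables that do not require an invertible constitutive map. Set \(\Ev'=\delta\Ev+V_Q\delta\Hv\) and \(\Bv'=\delta\Bv-V_Q\delta\Dv\), with \(V_Q\) evaluated on the background. The linearized equations keep the form \eqref{eq:maxwell}, with
\begin{equation}
\Ev'_\perp=a\,\delta\Dv_\perp,\quad \Bv'_\perp=a\,\delta\Hv_\perp,\quad
E'_3=\alpha\,\delta D_3+\kappa\,\delta H_3,\quad
B'_3=-\kappa\,\delta D_3+\beta\,\delta H_3 .
\end{equation}
Take a plane wave with wave vector \((k_1,0,k_3)\), \(k_1\neq0\), frequency \(\omega^2=k_3^2+\gamma k_1^2\), and amplitudes
\begin{equation}
\delta\Dv=(k_3p_1,\ \omega p_2,\ -k_1p_1),\qquad
\delta\Hv=(-k_3p_2,\ \omega p_1,\ \gamma k_1p_2).
\end{equation}
Substitution shows that the evolution equations and the Gauss laws hold if
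\begin{equation}
(a\gamma-\alpha)p_1+\kappa\gamma p_2=0,\qquad \kappa p_1+(\beta\gamma-a)p_2=0 .
\end{equation}
A nonzero solution exists when
\begin{equation}
\Delta(\gamma)=(a\gamma-\alpha)(\beta\gamma-a)-\kappa^2\gamma=0 .
\end{equation}
If \(a\alpha<0\), then \(\Delta(0)<0\le\Delta(\alpha/a)\). If \(a\beta<0\), then \(\Delta(a/\beta)\ge0\) and \(\Delta\to-\infty\) as \(\gamma\to-\infty\). In either case there is a root \(\gamma<0\). The waves with \(k_3=0\) then grow at the rate \(\sqrt{|\gamma|}\,|k_1|\).

The conclusion holds in every inertial frame, including the one in which \(X_0\) was given. By axial symmetry, plane waves exist on the real cone \(\mathcal G=0\), where
\(\mathcal G=\omega^2-k_3^2+|\gamma|(k_1^2+k_2^2)\). In any frame the characteristic determinant therefore vanishes on this cone, and hence on its complexification, because \(\mathcal G\) is nondegenerate and indefinite.

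The form \(\mathcal G\) has signature \((+,+,+,-)\) and is positive on the time covector \(\theta\) of every inertial frame. There is thus a real covector \(\theta'\) that is \(\mathcal G\)-orthogonal to \(\theta\) and has \(\mathcal G(\theta')=\mathcal G(\theta)\). The covectors \(\theta'\pm i\theta\) are characteristic, with real wave vector and nonreal frequency. Rescaling them gives unbounded growth rates.

\end{document}
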